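\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\Deg}{\mathrm{Deg}}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\begin{document}

\title[A sharp Liouville theorem on graphs]{A sharp Liouville theorem for harmonic functions on graphs satisfying non-negative curvature dimension condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hua \cite{Hua19} showed that bounded harmonic functions on a $\CD(0,\infty)$ graph are constant if the Laplacian is bounded, or if the graph is complete and its measure is non-degenerate. We prove that completeness alone suffices, as on manifolds, and that non-degeneracy alone suffices. The statement fails if both are dropped, even for stochastically complete graphs. We also treat unbounded harmonic functions, and obtain the optimal growth condition $o(\sqrt r)$ for bounded Laplacians. Our results answer a question of Hua and M\"unch on stochastic completeness and a question of Keller and M\"unch on the finiteness of positively curved graphs.
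\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Yau \cite{Yau75}, a complete Riemannian manifold of non-negative Ricci curvature carries no non-constant positive harmonic function. For bounded harmonic functions, Brighton \cite{Brighton13} extended this to all complete weighted manifolds satisfying $\CD(0,\infty)$, with no condition on the measure. Hua \cite{Hua19} derived Brighton's theorem from the reverse Poincar\'e inequality and obtained a version for graphs under further hypotheses. In this paper we determine which of these hypotheses are needed, and how far boundedness can be relaxed.

We begin with the setting. A \emph{weighted graph} $G=(V,E,m,\mu)$ is a connected, locally finite, simple graph with a measure $m:V\to(0,\infty)$ and symmetric weights $\mu_{xy}$, which are positive if $x\sim y$ and zero otherwise. We fix a vertex $o$ and write $d$ for the combinatorial distance. Put
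$$q(x,y)=\frac{\mu_{xy}}{m(x)},\qquad \Deg(x)=\sum_yq(x,y),\qquad \nabla_{xy}f=f(y)-f(x).$$
The Laplacian and the carr\'e du champ operator are
$$\Delta f(x)=\sum_yq(x,y)\nabla_{xy}f,\qquad \Gamma(f,g)(x)=\frac12\sum_yq(x,y)\nabla_{xy}f\,\nabla_{xy}g.$$
A function $u$ is \emph{harmonic} if $\Delta u=0$. Let $\Gamma(f)=\Gamma(f,f)$ and $\Gamma_2(f)=\frac12\Delta\Gamma(f)-\Gamma(f,\Delta f)$. The condition $\CD(K,\infty)$ means that $\Gamma_2(f)\ge K\Gamma(f)$ for all $f:V\to\R$, see \cite{BGL14,LinYau10}.

Let $C_0(V)$ be the space of finitely supported functions, let $\ell^p=\ell^p(V,m)$, and set $Q(f,g)=\sum\Gamma(f,g)m$ and $Q(f)=Q(f,f)$. The closure of $Q$ on $C_0(V)$ is a Dirichlet form with domain $D(Q)\subset\ell^2$, generator $\LL$ and semigroup $P_t=e^{t\LL}$. The graph is \emph{stochastically complete} if $P_t\one=\one$ for all $t>0$. Following \cite{HuaLin17}, it is \emph{complete} if there are $\eta_k\in C_0(V)$ with
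\begin{equation}\label{eq:complete}
0\le\eta_k\uparrow\one\quad\text{and}\quad\Gamma(\eta_k)\le\frac1k.
\end{equation}

\begin{thm}[\cite{Hua19}]\label{thm:hua}
Suppose that $G$ satisfies $\CD(0,\infty)$ and one of the following:
\begin{enumerate}
\item[$(A_1)$] the Laplacian is bounded, i.e. $\sup_V\Deg<\infty$;
\item[$(A_2)$] $G$ is complete and $m$ is non-degenerate, i.e. $\inf_Vm>0$.
\end{enumerate}
Then $G$ has no non-constant bounded harmonic function.
\end{thm}

A \emph{ray} is an infinite path $x_0\sim x_1\sim\cdots$ of distinct vertices. Our assumption $(B)$ is that at least one of the following holds:
\begin{enumerate}
\item[$(B_1)$] $G$ is complete;
\item[$(B_2)$] $\sum_nm(x_n)=\infty$ for every ray $(x_n)$.
\end{enumerate}
Bounded Laplacians satisfy $(B_1)$. The condition $(B_2)$ comes from \cite{KellerLenz12}. It holds for every non-degenerate measure, and so for every physical Laplacian ($m\equiv1$) whatever the edge weights. Thus either half of $(A_2)$ implies $(B)$. Our main result is the following.

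\begin{thm}\label{thm:main}
Let $G$ be a weighted graph satisfying $(B)$ and $\CD(0,\infty)$, and let $u$ be harmonic. If $u^2\le\rho$ and $\Delta\rho\le\Lambda$ for some function $\rho$ and some constant $\Lambda\ge0$, then
\begin{equation}\label{eq:main}
2\Gamma(u)\le\Lambda.
\end{equation}
In particular, $u$ is constant in each of the following cases:
\begin{enumerate}[(i)]
\item $u$ is bounded;
\item $u^2=o(\rho)$ at infinity, for some $\rho\ge0$ with $\sup_V\Delta\rho<\infty$;
\item the Laplacian is bounded and $|u(x)|=o\big(\sqrt{d(o,x)}\big)$ at infinity.
\end{enumerate}
\end{thm}

Under $(B_1)$, case (i) is the exact analogue of Brighton's theorem. Equality holds in \eqref{eq:main} for $u(n)=n$ and $\rho(n)=n^2$ on $\Z$. The next result shows that $(B)$ can be neither removed nor replaced by stochastic completeness, and that $o$ cannot be replaced by $O$ in (iii).

\begin{thm}\label{thm:examples}
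There are weighted graphs $G_1,G_2,G_3$, of combinatorial degree at most $5$ and satisfying $\CD(0,\infty)$, such that:
\begin{enumerate}[(i)]
\item $G_1$ is stochastically complete and has a non-constant bounded harmonic function;
\item $G_2$ satisfies both $(A_1)$ and $(A_2)$, and has a non-constant harmonic function $u$ with $|u(x)|\le C\sqrt{1+d(o,x)}$;
\item $G_3$ is not stochastically complete.
\end{enumerate}
\end{thm}

More is known when the weights are uniform. Guo, Huang and Huang \cite{GHH26} proved volume doubling and the Poincar\'e inequality for unweighted $\CD(0,\infty)$ graphs of bounded degree. Ding, Liu and Zhou \cite{DLZ26} obtained Harnack inequalities and the Liouville theorem for positive harmonic functions when the transition probabilities are bounded below and $m$ is comparable to a constant. These graphs all satisfy $(A_1)$. Theorem~\ref{thm:main} requires no uniformity of the weights.

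The main difficulty is to pass from the local condition $\CD(K,\infty)$ to estimates for the semigroup. This was done under $(A_1)$ in \cite{LinLiu15}, under $(A_2)$ in \cite{HuaLin17,GongLin17,Hua19}, and under the ellipticity condition $\mu_{xy}\le Cm(x)m(y)$ by Keller and M\"unch \cite{KellerMunch}. Put $c_K(t)=2\int_0^te^{2Ks}ds$.

\begin{thm}\label{thm:equiv}
Let $G$ satisfy $(B)$ and let $K\in\R$. Then $\CD(K,\infty)$ is equivalent to each of the following inequalities, required for all $f\in C_0(V)$ and $t>0$:
\begin{enumerate}[(a)]
\item $\Gamma(P_tf)\le e^{-2Kt}P_t\Gamma(f)$;
\item $P_t(f^2)-(P_tf)^2\le c_{-K}(t)P_t\Gamma(f)$;
\item $c_K(t)\Gamma(P_tf)\le P_t(f^2)-(P_tf)^2$.
\end{enumerate}
If they hold, then $G$ is complete and stochastically complete.
\end{thm}

Hua and Lin \cite{HuaLin17} proved that $(A_2)$ and $\CD(K,\infty)$ imply stochastic completeness. Hua and M\"unch \cite[Section~1]{HuaMunch} asked whether the two assumptions in $(A_2)$ are needed for this. By Theorem~\ref{thm:equiv} either one may be omitted, and by Theorem~\ref{thm:examples}(iii) not both.

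Keller and M\"unch \cite[Section~6]{KellerMunch} proved that a stochastically complete graph with unit weights and $\CD(K,\infty)$, $K>0$, is finite. They asked whether stochastic completeness is needed. It is not.

\begin{coro}\label{coro:finite}
A weighted graph satisfying $(B_2)$ and $\CD(K,\infty)$ for some $K>0$ is finite.
\end{coro}

The idea behind Theorem~\ref{thm:equiv} is as follows. If $u$ solves a resolvent equation, the curvature condition makes $\Gamma(u)$ a subsolution in $\ell^1$. Completeness by itself gives no comparison principle in $\ell^1$. On manifolds one passes to $|\nabla u|\in L^2$, but this uses the chain rule. We use instead that $\Gamma(u)$ is a Hardy weight when $u$ and $\Delta u$ are bounded. With a suitable nonlinear test function, the Hardy inequality absorbs the errors caused by the cut-off. A separate argument shows that the resulting gradient estimate forces stochastic completeness on any graph.

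Section~\ref{sec:equiv} contains the proofs of Theorem~\ref{thm:equiv} and Corollary~\ref{coro:finite}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:examples} in Section~\ref{sec:examples}.

\section{Proof of Theorem~\ref{thm:equiv}}\label{sec:equiv}

For $\lambda>0$ let $R_\lambda=(I-\lambda\LL)^{-1}$, and put $\DD=D(Q)\cap\ell^\infty$. We use the following standard facts, see \cite{KellerLenz12,FOT11}.
\begin{enumerate}
\item[(F1)] $P_t$ is a strongly continuous contraction semigroup on $\ell^1$ and $\ell^2$. The kernels of $P_t$ and $R_\lambda$ are positive with row sums at most $1$, and we use them to define these operators whenever the sums make sense. The space $\DD$ is an algebra, stable under $P_t$, $R_\lambda$ and $f\mapsto\min(1,f)$.
\item[(F2)] If $R_\lambda|f|$ is finite everywhere, then $(I-\lambda\Delta)R_\lambda f=f$. If $f,h\ge0$ and $(I-\lambda\Delta)h\ge f$, then $R_\lambda f\le h$.
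\item[(F3)] For each $\lambda>0$, stochastic completeness is equivalent to $R_\lambda\one=\one$. It is also equivalent to the vanishing of every bounded $v\ge0$ with $\lambda\Delta v\ge v$.
\end{enumerate}
We also use Green's formula $\sum\varphi\,\Delta f\,m=-Q(\varphi,f)$, valid for $\varphi\in C_0(V)$ and any $f$. Note that if $\lambda\Delta v\ge v$, then $\lambda\Delta v_+\ge v_+$.

The first lemma replaces the chain rule. For $\tau\ge0$ set
$$a(\tau)=\frac{\tau}{1+\tau},\qquad b(\tau)=(\sqrt\tau-1)_+.$$
The function $b$ is $\frac12$-Lipschitz, $b(0)=0$, and $1+\tau\le3(1+b(\tau)^2)$.

\begin{lemma}\label{lem:twopoint}
Let $\eta_1,\eta_2\ge0$, $0\le v_1\le v_2$ and $\tau_i=\eta_i\sqrt{v_i}$. Then
\begin{multline*}
(v_2-v_1)\big(\eta_2^2a(\tau_2)-\eta_1^2a(\tau_1)\big)\\
\ge\frac1{16}\big(b(\tau_2)-b(\tau_1)\big)^2-36(1+\tau_2)v_2(\eta_2-\eta_1)^2.
\end{multline*}
\end{lemma}

\begin{proof}
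We may assume $v_2>0$. Put $r=\sqrt{v_1/v_2}\in[0,1]$, $\sigma=\eta_1\sqrt{v_2}$ and $\delta=|\tau_2-\sigma|$. Then $\tau_1=r\sigma$, $\delta^2=v_2(\eta_2-\eta_1)^2$, and the left hand side equals
$$X=(1-r^2)\big(\tau_2^2a(\tau_2)-\sigma^2a(\tau_1)\big).$$
If $\sigma>2\tau_2$, then $\sigma<2\delta$. Hence $X\ge-\sigma^2\ge-4\delta^2$ and $|b(\tau_2)-b(\tau_1)|\le\sigma/2\le\delta$, which gives the claim.

Now let $\sigma\le2\tau_2$. With $F(\tau)=\tau^2a(\tau)$,
$$X=(\sigma^2-\tau_1^2)\big(a(\sigma)-a(\tau_1)\big)+(1-r^2)\big(F(\tau_2)-F(\sigma)\big).$$
The first term is at least $T:=\sigma(\sigma-\tau_1)^2/(1+\sigma)^2$. The function $F$ is convex and $0\le F'(\sigma)\le3\sigma^2/(1+\sigma)$. So the second term is at least
$$-2(1-r)\frac{3\sigma^2}{1+\sigma}\,\delta=-6\sqrt{\sigma T}\,\delta\ge-\frac T2-18\sigma\delta^2.$$
Thus $X\ge T/2-36\tau_2\delta^2$.

Next, $(b(\sigma)-b(\tau_1))^2\le4T$. Indeed, the left side vanishes for $\sigma\le1$, and for $\sigma>1$ it is at most $(\sigma-\tau_1)^2/\sigma\le4T$. Therefore $(b(\tau_2)-b(\tau_1))^2\le8T+\delta^2/2$, and the lemma follows.
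\end{proof}

The following uniqueness statement is the key step. It uses no curvature condition.

\begin{lemma}\label{lem:unique}
Let $G$ satisfy $(B)$. Suppose that $u$ and $\Delta u$ are bounded and that $\Gamma(u)\in\ell^1$. If $0\le v\le\Gamma(u)$ and $\Delta v\ge\alpha v$ for some $\alpha>0$, then $v=0$.
\end{lemma}

\begin{proof}
Under $(B_2)$ we argue as in \cite{KellerLenz12}. If $v(x)>0$, then $\Delta v(x)>0$, so $v$ is larger at some neighbor of $x$. Repeating this gives a ray along which $v$ is positive and increasing. This contradicts $v\in\ell^1$.

Assume $(B_1)$. Let $M=\|u\|_\infty$ and $\varphi\in C_0(V)$. By Green's formula, the symmetry of $\mu$ and the Cauchy--Schwarz inequality,
\begin{align*}
\sum\varphi^2\Delta(u^2)\,m&\le2M\sum_{x,y}\mu_{xy}|\varphi(x)|\,|\nabla_{xy}\varphi|\,|\nabla_{xy}u|\\
&\le4M\sum|\varphi|\sqrt{\Gamma(\varphi)\Gamma(u)}\,m\le\sum\varphi^2\Gamma(u)\,m+4M^2Q(\varphi).
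\end{align*}
Since $\Delta(u^2)=2\Gamma(u)+2u\Delta u$, we get the Hardy inequality
\begin{equation}\label{eq:hardy}
\sum\varphi^2v\,m\le\sum\varphi^2\Gamma(u)\,m\le C\big(Q(\varphi)+\|\varphi\|_2^2\big),
\end{equation}
where $C$ depends only on $u$.

Take $\eta_k$ as in \eqref{eq:complete} and define the finitely supported functions
$$\tau_k=\eta_k\sqrt v,\qquad\Phi_k=\eta_k^2\,a(\tau_k),\qquad\Psi_k=b(\tau_k).$$
Apply Lemma~\ref{lem:twopoint} on each edge, with the endpoints ordered by the value of $v$. Summing over the edges gives
\begin{align*}
Q(\Phi_k,v)&\ge\frac1{16}Q(\Psi_k)-72\sum(1+\tau_k)\,v\,\Gamma(\eta_k)\,m\\
&\ge\frac1{16}Q(\Psi_k)-\frac{216}k\sum(1+\Psi_k^2)\,v\,m.
\end{align*}
By Green's formula, $Q(\Phi_k,v)\le-\alpha\sum\Phi_kv\,m$. Using \eqref{eq:hardy} for $\Psi_k$, together with $\Psi_k^2\le v$, we obtain
$$\alpha\sum\Phi_kv\,m+\Big(\frac1{16}-\frac{216C}k\Big)Q(\Psi_k)\le\frac{216(1+C)}k\|v\|_1.$$
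The second term is non-negative for large $k$. Fatou's lemma now yields $\sum a(\sqrt v)\,v\,m=0$, so $v=0$.
\end{proof}

\begin{lemma}\label{lem:resolvent}
Let $G$ satisfy $(B)$ and $\CD(K,\infty)$. Let $\lambda>0$ satisfy $1+2K\lambda>0$, and put $\nu=\lambda/(1+2K\lambda)$. Then
\begin{equation}\label{eq:resolvent}
\Gamma(R_\lambda f)\le\frac\nu\lambda R_\nu\Gamma(f),\qquad\forall\ f\in\DD.
\end{equation}
\end{lemma}

\begin{proof}
The function $u=R_\lambda f$ lies in $\DD$, and $\lambda\Delta u=u-f$ is bounded. By $\CD(K,\infty)$ and $2\Gamma(u,f)\le\Gamma(u)+\Gamma(f)$,
$$\lambda\Delta\Gamma(u)\ge2\Gamma(u,u-f)+2K\lambda\Gamma(u)\ge(1+2K\lambda)\Gamma(u)-\Gamma(f).$$
That is, $(I-\nu\Delta)\Gamma(u)\le\frac\nu\lambda\Gamma(f)$. Since $\Gamma(f)\in\ell^1$, the function $h=\frac\nu\lambda R_\nu\Gamma(f)\ge0$ is finite and solves the corresponding equation. Hence $v=(\Gamma(u)-h)_+$ satisfies $0\le v\le\Gamma(u)$ and $\nu\Delta v\ge v$. By Lemma~\ref{lem:unique}, $v=0$.
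\end{proof}

\begin{lemma}\label{lem:sc}
Any weighted graph on which \eqref{eq:resolvent} holds for some $\lambda,\nu>0$ is stochastically complete.
\end{lemma}

\begin{proof}
The function $g=R_\nu\one_{\{o\}}\in\DD$ is positive and satisfies $\nu\Delta g\le g$. So the functions $e_k=\min(1,kg)\in\DD$ increase, and they are eventually equal to $1$ at each vertex. Moreover $\nu\Delta e_k\le1$: where $e_k=1$ we have $\Delta e_k\le0$, and elsewhere $\nu\Delta e_k\le k\nu\Delta g\le kg<1$. With $h=1-e_k\in[0,1]$, it follows that
$$(I-\nu\Delta)(3-h^2)=3-h^2+2\nu\Gamma(e_k)-2h\,\nu\Delta e_k\ge2\nu\Gamma(e_k).$$
By (F2), $R_\nu\Gamma(e_k)\le3/(2\nu)$ for all $k$.

Fix $x\in V$. The quantity $R_\nu\Gamma(f)(x)$ is the squared norm of $\nabla f$ in a weighted $\ell^2$ space over the oriented edges. In this Hilbert space the sequence $\nabla e_k$ is bounded and tends to zero on each edge, so it tends to zero weakly. By Mazur's lemma there are finite convex combinations $f_j$ of $\{e_k:k\ge j\}$ with $R_\nu\Gamma(f_j)(x)\to0$. Since $e_j\le f_j\le1$, we have $R_\lambda f_j\to R_\lambda\one$ pointwise. Then \eqref{eq:resolvent} and local finiteness give $\Gamma(R_\lambda\one)(x)=0$.

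As $x$ is arbitrary, $R_\lambda\one$ is constant. Hence $R_\lambda\one=\one+\lambda\Delta R_\lambda\one=\one$, and (F3) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Assume $\CD(K,\infty)$. Lemmas~\ref{lem:resolvent} and \ref{lem:sc} give stochastic completeness. Since $\frac\nu\lambda R_\nu=(I-\lambda(\LL-2K))^{-1}$, iterating \eqref{eq:resolvent} gives, for large $n$,
$$\Gamma(R_{t/n}^nf)\le\Big(I-\frac tn(\LL-2K)\Big)^{-n}\Gamma(f),\qquad f\in\DD.$$
Let $n\to\infty$ and use Euler's formula for semigroups, in $\ell^2$ on the left and in $\ell^1$ on the right. This proves (a) for all $f\in\DD$.

For (b) and (c) we use the classical interpolation argument \cite{BGL14}. Let $f\in C_0(V)$ and $x\in V$, and put $F_s=P_{t-s}f$ and $p_s=P_s\one_{\{x\}}/m(x)$. Both lie in $\DD\cap D(\LL)$ and are continuously differentiable in $\ell^2$. Also $s\mapsto F_s$ is Lipschitz in $\ell^\infty$, because $\partial_sF_s=-P_{t-s}\Delta f$. As $\DD$ is an algebra,
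$$\frac d{ds}\langle p_s,F_s^2\rangle=-Q(p_s,F_s^2)+2Q(p_sF_s,F_s)=2\sum p_s\Gamma(F_s)\,m.$$
The last step uses the identity
$$2\nabla_{xy}(pF)\nabla_{xy}F-\nabla_{xy}p\,\nabla_{xy}(F^2)=(p(x)+p(y))(\nabla_{xy}F)^2.$$
Therefore
$$P_t(f^2)-(P_tf)^2=2\int_0^tP_s\Gamma(P_{t-s}f)\,ds.$$
By (a) for functions in $\DD$, the integrand lies between $e^{2Ks}\Gamma(P_tf)$ and $e^{-2K(t-s)}P_t\Gamma(f)$. This gives (b) and (c).

The converse implications are standard. For $g\in C_0(V)$ we have $P_tg=g+t\Delta g+\frac{t^2}2\Delta^2g+O(t^3)$. Put $Z=\Gamma_2(f)-K\Gamma(f)$. At each vertex, the right side minus the left side is $2tZ+O(t^2)$ in (a), and $2t^2Z+O(t^3)$ in (b) and (c). So each inequality implies $Z\ge0$ for $f\in C_0(V)$, and then for all $f$ by locality.

It remains to show that $(B_2)$ and $\CD(K,\infty)$ imply completeness. We adapt a construction from \cite[Section~6]{KellerMunch}. Let $S\subset V$ be finite. By stochastic completeness there is a finite set $U$ with $P_1\one_U\ge3/4$ on $S$. The function
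$$\chi=\min\big(1,(2P_1\one_U-\tfrac12)_+\big)$$
equals $1$ on $S$, and $\Gamma(\chi)\le C:=4/c_K(1)$ by (c). Its support has finite measure, so it contains no ray. By K\"onig's lemma, all connected components of the support are finite. Redefine $\chi$ to be zero on the components which miss $S$. This does not increase any $|\nabla_{xy}\chi|$, and now $\chi\in C_0(V)$.

Choose such functions $\chi_1,\chi_2,\dots$ with $\chi_1(o)=1$, and with $\chi_{j+1}=1$ on the support of $\chi_j$ and on its neighbors. Then $\chi_j\uparrow\one$, and on each edge at most one $\chi_j$ is non-constant. Hence $\eta_k=\frac1k\sum_{j=1}^k\chi_j$ satisfies $\eta_k\uparrow\one$ and $\Gamma(\eta_k)\le C/k$. A subsequence satisfies \eqref{eq:complete}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:finite}]
By Theorem~\ref{thm:equiv} the graph is complete and satisfies (a), so the argument of \cite[Section~6]{KellerMunch} applies. Suppose that $V$ is infinite. Then $m(V)=\infty$ by $(B_2)$, so $\ker\LL=0$ and $P_t\eta_k\to0$ as $t\to\infty$. By (a),
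$$|\partial_tP_t\eta_k(o)|^2\le2\Deg(o)\,\Gamma(P_t\eta_k)(o)\le\frac{2\Deg(o)}ke^{-2Kt}.$$
Integration gives $\eta_k(o)\le K^{-1}\sqrt{2\Deg(o)/k}$, which contradicts $\eta_k(o)\to1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

As in \cite{Hua19}, we apply the reverse Poincar\'e inequality (c) to the harmonic function. We first show that the semigroup fixes this function, although it may be unbounded.

\begin{lemma}\label{lem:invariant}
Let $G$ be stochastically complete and let $u$ be harmonic. If $u^2\le\rho$ and $\Delta\rho\le\Lambda$ with $\Lambda\ge0$, then $P_t\rho\le\rho+\Lambda t$ and $P_tu=u$.
\end{lemma}

\begin{proof}
Let $\lambda>0$ and $W=\rho+\lambda\Lambda$. Then $(I-\lambda\Delta)W\ge\rho\ge0$, so $R_\lambda\rho\le W$ by (F2). The Cauchy--Schwarz inequality gives $R_\lambda|u|\le\sqrt W$. Thus $z=u-R_\lambda u$ satisfies $\lambda\Delta z=z$ and $|z|\le2\sqrt W$. For $\delta>0$, the function $v=(|z|-\delta W)_+$ is bounded by $1/\delta$ and satisfies $\lambda\Delta v\ge v$. It vanishes by (F3). Letting $\delta\to0$, we get $R_\lambda u=u$.

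Fix $x$ and $t$. Let $\pi_n$ and $\pi$ be the probability measures on $V$ given by the rows of $R_{t/n}^n$ and $P_t$ at $x$. By iteration,
$$\sum\pi_nu=u(x),\qquad\sum\pi_n\rho\le M:=\rho(x)+\Lambda t.$$
Euler's formula gives $\pi_n\to\pi$ pointwise. Hence $\sum\pi\rho\le M$ by Fatou's lemma, and $\sum|\pi_n-\pi|\to0$ by Scheff\'e's lemma. Finally,
$$|P_tu(x)-u(x)|^2=\Big|\sum(\pi-\pi_n)u\Big|^2\le2M\sum|\pi-\pi_n|\longrightarrow0.$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:equiv}, the graph is stochastically complete and satisfies (c) with $K=0$. For a finite set $\Omega$, Lemma~\ref{lem:invariant} gives
$$2t\,\Gamma\big(P_t(u\one_\Omega)\big)\le P_t\rho\le\rho+\Lambda t.$$
As $\Omega\uparrow V$, dominated convergence yields $P_t(u\one_\Omega)\to P_tu=u$ pointwise. So $2t\Gamma(u)\le\rho+\Lambda t$, and \eqref{eq:main} follows as $t\to\infty$.

In case (i), take $\rho$ constant and $\Lambda=0$. In case (ii), choose $\Lambda\ge0$ with $\Delta\rho\le\Lambda$. For each $\varepsilon>0$ there is a constant $C_\varepsilon$ with $u^2\le\varepsilon\rho+C_\varepsilon$. Hence $2\Gamma(u)\le\varepsilon\Lambda$, and so $\Gamma(u)=0$. Case (iii) follows from (ii), because $\Delta d(o,\cdot)\le\Deg$.
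\end{proof}

\section{Proof of Theorem~\ref{thm:examples}}\label{sec:examples}

Expanding the definition of $\Gamma_2$ as in \cite{LinYau10} gives
\begin{equation}\label{eq:bochner}
\begin{split}
2\Gamma_2(f)(x)={}&\frac12\sum_{y,z}q(x,y)q(y,z)\big(f(z)-2f(y)+f(x)\big)^2+(\Delta f(x))^2\\
&-\frac12\sum_yq(x,y)\big(\Deg(x)+\Deg(y)\big)(\nabla_{xy}f)^2.
\end{split}
\end{equation}

Consider first a weighted path on $\N_0$, with $p_n=q(n,n+1)$, $q_n=q(n,n-1)$ and $q_0=0$. Put $X=f(n+1)-f(n)$ and $Y=f(n)-f(n-1)$, so that $2\Gamma(f)(n)=p_nX^2+q_nY^2$. Keeping only the terms $z=x$ in the first sum of \eqref{eq:bochner}, we get (compare \cite[Proposition~2.1]{HuaMunch})
\begin{equation}\label{eq:path}
2\Gamma_2(f)(n)\ge p_nq_n(X-Y)^2+\alpha_np_nX^2+\beta_nq_nY^2,
\end{equation}
where
$$2\alpha_n=3(q_{n+1}-q_n)+p_n-p_{n+1},\qquad 2\beta_n=3(p_{n-1}-p_n)+q_n-q_{n-1}.$$
For $n=0$ the terms containing $Y$ are absent.

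The graphs $G_1$ and $G_2$ are warped products over such paths. Curvature bounds for warped products of graphs were studied in \cite{FathiLakzian}; we prove the criterion we need directly. Let $H$ be a weighted graph with data $m,\mu,q$, and let $w$ be a positive function on $H$. Let $F$ be a connected $N$-regular graph with the normalized Laplacian $\Delta_Ff(\xi)=\frac1N\sum_{\zeta\sim\xi}\nabla_{\xi\zeta}f$. We write $H\times_wF$ for the Cartesian product with weights
$$m(x,\xi)=m(x),\qquad\mu_{(x,\xi)(y,\xi)}=\mu_{xy},\qquad\mu_{(x,\xi)(x,\zeta)}=\frac{m(x)w(x)}N\quad(\xi\sim\zeta).$$
Its Laplacian is $\Delta_H+w\Delta_F$. For $x\sim y$ in $H$ define
\begin{gather*}
\theta_{xy}=\frac{w(y)-w(x)}{w(y)+w(x)},\qquad T(x)=\frac12\max_{y\sim x}\theta_{xy}^2\big(w(x)+w(y)\big),\\
D(x)=\sum_yq(x,y)\theta_{xy},\qquad S(x)=\sum_yq(x,y)\theta_{xy}^2.
\end{gather*}

\begin{lemma}\label{lem:warp}
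Suppose that $F$ satisfies $\CD(k,\infty)$, and that $\Gamma_2\ge\kappa\Gamma$ on $H$ for some function $\kappa$. If
$$kw+D>0\quad\text{and}\quad\kappa\ge T+\frac{wS}{kw+D}$$
on $H$, then $H\times_wF$ satisfies $\CD(0,\infty)$.
\end{lemma}

\begin{proof}
Since $\Gamma=\Gamma_H+w\Gamma_F$, we have $\Gamma_2(f)=\Gamma_{2,H}(f)+w^2\Gamma_{2,F}(f)+M$, where
$$M=\tfrac12\Delta_H(w\Gamma_F(f))-w\Gamma_F(f,\Delta_Hf)+\tfrac12w\Delta_F\Gamma_H(f)-\Gamma_H(f,w\Delta_Ff).$$
Fix $(x,\xi)$. For $y\sim x$ and $\zeta\sim\xi$, write $w=w(x)$, $w'=w(y)$, $\theta=\theta_{xy}$ and
$$a=f(y,\xi)-f(x,\xi),\quad c=f(x,\zeta)-f(x,\xi),\quad c'=f(y,\zeta)-f(y,\xi).$$
Then $4M(x,\xi)$ is the sum over $y$ and $\zeta$, with weights $q(x,y)/N$, of
\begin{align*}
&(w'c'^2-wc^2)-2wc(c'-c)+w\big((a+c'-c)^2-a^2\big)-2a(w'c'-wc)\\
&\qquad=(w+w')c'^2-2\big(2wc+(w'-w)a\big)c'+2wc^2\\
&\qquad\ge2w\theta c^2-4w\theta ac-\theta^2(w+w')a^2.
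\end{align*}
In the last step we minimized over $c'$. Put $A=\sqrt{2\Gamma_H(f)}$ and $C=\sqrt{2\Gamma_F(f)}$, both at $(x,\xi)$. By the Cauchy--Schwarz inequality,
$$2\Gamma_2(f)(x,\xi)\ge(\kappa-T)A^2-2w\sqrt S\,AC+w(kw+D)C^2.$$
The hypotheses make this quadratic form non-negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(i)]
Put $r_n=2^{n^2}$ for $n\ge-1$. Let $H$ be the path on $\N_0$ with $\mu\equiv1$ and $m(n)=1/r_n$. Thus $p_n=r_n$ for $n\ge0$, and $q_n=r_n$ for $n\ge1$. For $n\ge1$ we have $\alpha_n=r_{n+1}-r_n$ and $\beta_n\ge r_{n-1}-r_n$. Since $r_{n-1}r_{n+1}=4r_n^2$, \eqref{eq:path} gives
$$2\Gamma_2(f)(n)\ge r_n\big(r_{n+1}X^2-2r_nXY+r_{n-1}Y^2\big)\ge\frac{r_n}2\big(r_{n+1}X^2+r_{n-1}Y^2\big).$$
Also $\alpha_0=5/2$. So we may take $\kappa(n)=r_{n-1}/2$ for all $n\ge0$.

Let $F$ be the $3$-regular tree, which satisfies $\CD(-1,\infty)$ by \eqref{eq:bochner}. Choose $\varepsilon>0$ so small that
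$$6\varepsilon(n+3)!\le\min(r_{n-1},r_n),\qquad\forall\ n\ge0,$$
and put $w(n)=\varepsilon(n+1)!$. Then $\theta_{n,n+1}=\frac{n+1}{n+3}$, and for all $n\ge0$,
$$D(n)=\frac{2r_n}{(n+2)(n+3)}\ge2w(n),\qquad S(n)\le2r_n,\qquad T(n)\le\varepsilon(n+2)!.$$
Hence $D-w\ge D/2>0$ and
$$T+\frac{wS}{D-w}\le3\varepsilon(n+3)!\le\kappa(n).$$
By Lemma~\ref{lem:warp}, $G_1=H\times_wF$ satisfies $\CD(0,\infty)$.

Fix an edge of $F$. Let $h=\pm(1-\frac23\,2^{-j})$ at the vertices at distance $j\ge0$ from this edge, with opposite signs on its two sides. Then $\Delta_Fh=0$. So $u(n,\xi)=h(\xi)$ is a non-constant bounded harmonic function on $G_1$.

To prove stochastic completeness, define $\psi$ on $\N_0$ by $\psi(0)=0$ and
$$\psi(n+1)-\psi(n)=1+\sum_{j>n}\frac{w(j)}{r_j}.$$
Then $\Delta_H\psi(n)=-w(n)$ for $n\ge1$. Fix $\xi_0\in F$. The function $\rho(n,\xi)=\psi(n)+d(\xi_0,\xi)$ has finite sublevel sets and satisfies $\Delta\rho\le C$ for some constant $C$. Let $v\ge0$ be bounded with $\Delta v\ge v$, and let $\delta>0$. At a maximum point of $v-\delta\rho$ we have $v\le\Delta v\le\delta C$. Therefore $v\le\delta(\rho+C)$ everywhere. Hence $v=0$, and (F3) applies.
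\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(ii)]
Put $\delta_n=(n+1)^{-1/3}$ and $p_n=2+\delta_n$. Let $H$ be the path on $\N_0$ with $m(0)=1$ and $\mu_{n,n+1}=m(n+1)=p_nm(n)$. Its rates are $p_n$ and, for $n\ge1$, $q_n=1$. The sequence $\delta_n$ is decreasing and convex, so $\alpha_n,\beta_n\ge(\delta_n-\delta_{n+1})/2$. By \eqref{eq:path} we may take
$$\kappa(n)=\tfrac16(n+2)^{-4/3}.$$
Let $F$ be a single edge with vertices $\pm$. On $F$ we have $\Gamma_2=2\Gamma$, so $k=2$.

Define $\sigma_{-1}=0$ and
\begin{equation}\label{eq:sigma}
p_n\sigma_n=\sigma_{n-1}+4-2\delta_n,\qquad n\ge0.
\end{equation}
By induction, $2/3\le\sigma_n\le4$ for $n\ge0$. For a constant $L\ge1$, set $s(n)=L+\sum_{j=0}^{n-1}\sigma_j$ and $w=1/s$. Then \eqref{eq:sigma} says that $\Delta_Hs(n)=4-2\delta_n$. Since
$$\theta_{xy}=\frac{s(x)-s(y)}{s(x)+s(y)}\ge\frac{s(x)-s(y)}{2s(x)},$$
we have $2w+D\ge w\,(2-\frac12\Delta_Hs)=\delta_nw>0$. Moreover $|\theta_{xy}|\le4/s(x)$, $p_n+q_n\le4$ and $w\le1$. Hence $S\le64/s^2$, $T\le16/s^2$ and
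$$T+\frac{wS}{2w+D}\le\frac{80(n+1)^{1/3}}{(L+2n/3)^2}.$$
Fix $L$ so large that the right side is at most $\kappa(n)$ for all $n\ge0$; this is possible because $\frac13+\frac43<2$. By Lemma~\ref{lem:warp}, the ladder $G_2=H\times_wF$ satisfies $\CD(0,\infty)$. It has $\Deg\le5$ and $m\ge1$, so it satisfies $(A_1)$ and $(A_2)$.

Let $g$ solve the recursion $\Delta_Hg=2wg$ with $g(0)=1$. By induction $g$ is positive and increasing. The function $u(n,\pm)=\pm g(n)$ is non-constant and harmonic on $G_2$. It remains to bound $g$.

The numbers $e_n=4-\sigma_n\ge0$ satisfy $2e_n\le p_ne_n=e_{n-1}+6\delta_n$. Summing gives $\sum_{j\le n}e_j=O(n^{2/3})$. So $s(n)=4n+O(n^{2/3})$ and $w(n)=\frac1{4n}+O(n^{-4/3})$. Put $t_{-1}=0$ and $t_n=g(n+1)/g(n)-1>0$. The equation for $g$ gives
$$2t_n\le p_nt_n=\frac{t_{n-1}}{1+t_{n-1}}+2w(n)\le t_{n-1}+2w(n).$$
Summing again,
$$\log g(n+1)\le\sum_{j=0}^nt_j\le2\sum_{j=0}^nw(j)=\frac12\log(n+1)+O(1).$$
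Thus $g(n)\le C\sqrt{n+1}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(iii)]
For $\varepsilon>0$ and $\gamma\ge1$, consider the graph on $\Z$ with
$$\mu_{n,n+1}=\gamma^n,\qquad\mu_{n,n+2}=\varepsilon\gamma^n,\qquad m(n)=(\gamma/4)^n.$$
Its rates are $q(n,n+y)=4^nJ(y)$ for $y\in\{\pm1,\pm2\}$, where
$$J(1)=1,\quad J(-1)=\gamma^{-1},\quad J(2)=\varepsilon,\quad J(-2)=\varepsilon\gamma^{-2}.$$
Write $|J|=\sum_yJ(y)$ and $f_y=f(y)$. Translations multiply $\Delta$ by positive constants. So it suffices to check $\Gamma_2(f)(0)\ge0$ for functions with $f_0=0$. By \eqref{eq:bochner}, $2\Gamma_2(f)(0)$ is at least
\begin{align*}
\mathcal H(f):={}&\frac12\sum_{|y+z|\le2}4^yJ(y)J(z)(f_{y+z}-2f_y)^2+\Big(\sum_yJ(y)f_y\Big)^2\\
&-\frac{|J|}2\sum_y(1+4^y)J(y)f_y^2,
\end{align*}
where $y$ and $z$ range over $\{\pm1,\pm2\}$. This is a quadratic form in $(f_{-2},f_{-1},f_1,f_2)\in\R^4$.

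For $\gamma=1$ we have $\mathcal H=\mathcal H_0+\varepsilon\mathcal H_1+\varepsilon^2\mathcal H_2$, where the forms $\mathcal H_i$ do not depend on $\varepsilon$ and
\begin{align*}
\mathcal H_0={}&2(f_2-2f_1)^2+\tfrac18(f_{-2}-2f_{-1})^2+\big(2f_1+\tfrac12f_{-1}\big)^2,\\
\mathcal H_1={}&2(f_{-1}-2f_1)^2+\tfrac18(f_1-2f_{-1})^2+8(f_1-2f_2)^2+\tfrac1{32}(f_{-1}-2f_{-2})^2\\
&+2(f_1+f_{-1})(f_2+f_{-2})-\sum_y(1+4^y)f_y^2.
\end{align*}
The form $\mathcal H_0$ is non-negative, and its kernel is spanned by $(-8,-4,1,2)$. At this vector,
$$\mathcal H_1=72+\tfrac{81}8+72+\tfrac92+36-161=\tfrac{269}8>0.$$
So on the unit sphere, $\mathcal H_1$ has a positive lower bound in a neighborhood of the kernel, and $\mathcal H_0$ has a positive lower bound outside it. It follows that $\mathcal H$ is positive definite for $\gamma=1$ and small $\varepsilon>0$. Fix such an $\varepsilon$. By continuity, $\mathcal H$ is still positive definite for some $\gamma>1$. The resulting graph $G_3$ satisfies $\CD(0,\infty)$.

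The semigroup $P_t$ is that of the minimal Markov chain with rates $q$. Its jump chain $(Y_j)$ is a random walk on $\Z$ with step distribution $J/|J|$, which has positive mean because $\gamma>1$. The holding time at $n$ has mean $4^{-n}/|J|$. By the strong law of large numbers, $\sum_j4^{-Y_j}<\infty$ almost surely. Hence the lifetime is almost surely finite, and $G_3$ is not stochastically complete.
\end{proof}

\end{document}
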